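\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newcommand{\C}{\mathcal C}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\LPO}{\mathrm{LPO}}
\newcommand{\IF}{\mathrm{IF}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{The Weihrauch spectrum of residual properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Res_\C$ send a marked group to its largest residually-$\C$ quotient. We find all continuous Weihrauch degrees of the maps $\Res_\C$ with $\C$ equationally noetherian. Apart from trivial cases, they are the degrees $\Lim_{\searrow\omega^\beta}$ with $\beta=1$, $\beta=2$ or $\omega\le\beta<\omega_1$. In particular, the upper bound $\omega^\omega$ that Rauzy asked about fails. We also construct degrees strictly between $\Lim_\N$ and $\Lim$ and strictly between $\Lim$ and $\Lim'$, and we classify $\Res_\C$ for free, metabelian, solvable and torsion groups. The set of residually torsion marked groups turns out to be complete analytic, which answers a question of Benli and Kaya.
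\end{abstract}
\maketitle

\section{Introduction}

Fix a class $\C$ of groups. For a finitely generated group $G$, let $\Res_\C(G)$ be the quotient of $G$ by the elements that die under every homomorphism to a group of $\C$. If we keep track of a generating tuple, $\Res_\C$ becomes a self-map of the space of marked groups. Rauzy \cite{R} proposed to measure the discontinuity of this map in the Weihrauch lattice, and showed that the measure reflects algebraic properties of $\C$. This paper is about which degrees occur.

We do not require homomorphisms to be onto. This amounts to replacing $\C$ by the finitely generated subgroups of its members, and for subgroup-closed classes it agrees with the definition in \cite{R}. We call $\C$ \emph{non-trivial} if it contains a non-trivial group and some finitely generated group is not residually $\C$.

\subsection{Weihrauch degrees}

Inputs and outputs of problems are named by sequences of integers, and a marked group is named by its word problem. We write $f\le_W g$ if there are two continuous maps as follows. The first turns a name $p$ of an input of $f$ into a name of an input of $g$. The second turns $p$, together with any name of the answer of $g$, into a name of the answer of $f$. We use the following benchmarks, for which see \cite{BGP,R}.
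\begin{itemize}
\item For a countable ordinal $\alpha$, the problem $\Lim_{\searrow\alpha}$ asks for the eventual value of a non-increasing sequence in $\alpha$. These degrees increase strictly with $\alpha$.
\item $\Lim_\N$ asks for the eventual value of a convergent sequence of integers. It lies above every $\Lim_{\searrow\alpha}$.
\item $\Lim$ is equivalent to turning an enumeration of a subset of $\N$ into its characteristic function.
\item $\LPO'$ is equivalent to deciding whether a binary sequence has infinitely many ones. It does not reduce to $\Lim$. Its infinite parallelization $\widehat{\LPO'}$ is equivalent to $\Lim'$.
\item $\IF$ asks whether a tree on $\N$ has an infinite branch, and $\widehat{\IF}$ is its infinite parallelization.
\end{itemize}

\subsection{Earlier work}

Rauzy proved that $\Res_\C\le_W\Lim$ if and only if the residually-$\C$ groups form a quasivariety. He also proved that, for non-trivial $\C$, one has $\Res_\C\ge_W\Lim_\N$ if and only if $\C$ is not equationally noetherian. When $\C$ is equationally noetherian, the lattice of residually-$\C$ marked groups has an ordinal rank $\rk\C$. He obtained $\Res_\C\equiv_W\Lim_{\searrow\rk\C}$ under the hypothesis $\rk\C\le\omega^\omega$, and only bounds without it. He computed examples of rank $\omega$ and $\omega^2$, bounded the rank of metabelian groups from below by $\omega^\omega$, and asked whether the rank is always at most $\omega^\omega$.

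Related ordinal invariants were studied by Cornulier \cite{Cor} for metabelian groups and by Ould Houcine \cite{OH} for limit groups of linear groups.

\subsection{Results}

Our main theorem removes the hypothesis on the rank and lists all the degrees that arise.

\begin{theoremalpha}\label{A}
Let $\C$ be non-trivial. If $\C$ is equationally noetherian, then
\[\Res_\C\equiv_W\Lim_{\searrow\rk\C},\]
and otherwise $\Res_\C>_W\Lim_\N$. The ranks of non-trivial equationally noetherian classes are exactly the ordinals
\[\omega,\qquad\omega^2,\qquad\omega^\beta\quad(\omega\le\beta<\omega_1).\]
\end{theoremalpha}

So the ranks are unbounded in $\omega_1$. We will see that this already holds for classes of centre-by-metabelian groups. The gap between $\omega^2$ and $\omega^\omega$ has an algebraic explanation.

\begin{theoremalpha}\label{B}
Let $\C$ be non-trivial and equationally noetherian.
\begin{enumerate}
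\item Suppose that every finitely generated residually-$\C$ group is virtually nilpotent. Then $\rk\C=\omega$ if the torsion elements of groups in $\C$ have bounded order, and $\rk\C=\omega^2$ if they do not.
\item Otherwise $\rk\C\ge\omega^\omega$. Equality holds if $\C$ consists of metabelian groups, or of linear groups of bounded degree over commutative rings.
\end{enumerate}
\end{theoremalpha}

In particular $\Res_\C\equiv_W\Lim_{\searrow\omega^\omega}$ for metabelian groups, for free groups, and for any single non-elementary linear hyperbolic group. The case of free groups solves a problem of \cite{R}. For non-linear hyperbolic groups we obtain only the lower bound.

The summary diagram of \cite{R} leaves open whether two intervals are occupied. Both are.

\begin{theoremalpha}\label{C}
There are classes $\mathcal Q$ and $\C_1$ with
\[\Lim_\N<_W\Res_{\mathcal Q}<_W\Lim<_W\Res_{\C_1}<_W\Lim'.\]
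\end{theoremalpha}

The last problem of \cite{R} proposes solvable groups and torsion groups as classes lying strictly above $\Lim'$. Only the second one does.

\begin{theoremalpha}\label{D}
We have $\Res_{\mathrm{Solvable}}\equiv_W\Lim'$ and $\Res_{\mathrm{Torsion}}\equiv_W\widehat{\IF}$. The set of residually torsion marked groups is $\boldsymbol\Sigma^1_1$-complete.
\end{theoremalpha}

Benli and Kaya \cite{BK} asked for a Borel property of marked groups whose residual version is not Borel. Theorem \ref{D} provides one.

\subsection*{Notations}
$F_k$ is the free group of rank $k$, and $\F_2$ is the field with two elements. The natural sum of ordinals is denoted by $\oplus$. A map of posets is \emph{increasing} if it preserves $\le$.

\section{Background on closed subgroups and ranks}

\subsection{Closed subgroups}
For $\Sigma\subseteq F_k$, let $\cl(\Sigma)=\cl_\C(\Sigma)$ be the intersection of the kernels of all homomorphisms from $F_k$ to groups of $\C$ that kill $\Sigma$. Then $\Res_\C(F_k/N)=F_k/\cl(N)$. Let $L_k=L_k(\C)$ be the set of \emph{closed} subgroups, those with $N=\cl(N)$, ordered by inclusion. It is stable under intersections. The class $\C$ is equationally noetherian if and only if each $L_k$ is \emph{noetherian}, that is, has no infinite strictly ascending chain \cite{GH,R}.

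\subsection{Ranks}
In a noetherian poset $X$, put $\rho(x)=\sup\{\rho(y)+1\mid y>x\}$ and $\rk X=\sup_x(\rho(x)+1)$. A strictly decreasing sequence of length $\gamma$ forces $\rk X\ge\gamma$. The rank of an equationally noetherian class is $\rk\C=\sup_k\rk L_k$.

\begin{lem}\label{calc}
Let $X$ be a poset, and let $X'$, $X''$ be noetherian posets.
\begin{enumerate}
\item If $f\colon X\to X'$ is strictly increasing, then $X$ is noetherian and $\rho(x)\le\rho(f(x))$.
\item In $X'\times X''$ we have $\rho(x,y)=\rho(x)\oplus\rho(y)$. So, for $\beta\ge1$, a finite product of posets of rank $<\omega^\beta$ has rank $<\omega^\beta$.
\item If $f\colon X\to X'$ is increasing and its fibres are noetherian of rank at most $\delta$, then $X$ is noetherian and $\rk X\le\delta\cdot\rk X'$.
\end{enumerate}
\end{lem}
\begin{proof}
The first two statements follow by induction. For the third, let $\rho_0(x)$ be the rank of $x$ within its fibre. Then $x\mapsto\delta\cdot\rho(f(x))+\rho_0(x)$ is a strictly decreasing map to $\delta\cdot\rk X'$.
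\end{proof}

\begin{lem}[Gulliksen \cite{Gu}; see {\cite[Section 3]{Cor}}]\label{gull}
Over a commutative noetherian ring of finite Krull dimension $d$, the poset of submodules of a finitely generated module has rank $<\omega^{d+1}$.
\end{lem}

\begin{lem}\label{power}
If $\C$ is non-trivial and equationally noetherian, then $\rk\C=\omega^\beta$ with $1\le\beta<\omega_1$.
\end{lem}
\begin{proof}
Each closed subgroup is the closure of a finite set, so $\rk\C$ is countable. It exceeds $1$ because $L_1$ has at least two elements. The map
\[L_k\times L_l\to L_{k+l},\qquad (N,M)\mapsto\ker(F_{k+l}\to F_k/N\times F_l/M)\]
is strictly increasing. By Lemma \ref{calc}, the ordinals below $\rk\C$ are therefore closed under addition.
\end{proof}

\section{General bounds on $\Res_\C$}

The first lemma is Rauzy's \cite{R}. We give a short proof, using an HNN extension in place of small cancellation.

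\begin{lem}\label{pres}
Let $\C$ be non-trivial. Then $\Res_\C$ is equivalent to the following problem: given $k$ and a sequence $(r_i)$ in $F_k$, find the characteristic function of $\cl\{r_i\mid i\in\N\}$.
\end{lem}
\begin{proof}
A word problem yields an enumeration of the relations, which gives one reduction. For the other, fix a finitely generated group $H$ and an element $w\ne1$ of $H$ that dies in $\Res_\C(H)$. The normal closure of $w$ in $H*\langle x\rangle$ contains a free group with an infinite basis $(c_i)$. In $F_k\times(H*\langle x\rangle)$ the elements $r_ic_i$ are also a basis of a free subgroup. Form the HNN extension
\[\Gamma=\langle F_k\times(H*\langle x\rangle),\ \tau\mid\tau c_i\tau^{-1}=r_ic_i,\ i\in\N\rangle.\]
An element $(f,c)$ of the base group can belong to an associated subgroup only if $c$ is a reduced word $v$ in the $c_i$. This condition and the word $v$ do not depend on $(r_i)$. What remains to be tested is $f=1$ or $f=v(r_0,r_1,\dots)$. So each Britton reduction uses finitely many $r_i$, and the word problem of $\Gamma$ depends continuously on $(r_i)$.

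A homomorphism from $\Gamma$ to a group of $\C$ kills $w$, hence every $c_i$, hence every $r_i$. Conversely, a homomorphism on $F_k$ that kills the $r_i$ extends to $\Gamma$ by killing $H$, $x$ and $\tau$. Thus the kernel of $F_k\to\Res_\C(\Gamma)$ is $\cl\{r_i\}$.
\end{proof}

\begin{thm}\label{noeth}
If $\C$ is non-trivial and equationally noetherian, then $\Res_\C\equiv_W\Lim_{\searrow\rk\C}$.
\end{thm}
\begin{proof}
We work with the problem of Lemma \ref{pres}. Given $(r_i)$, put $N_i=\cl\{r_0,\dots,r_i\}$. The sequence $\rho(N_i)$ is non-increasing. Knowing its limit, we wait until that value is reached. From then on $N_i$ is constant, and it is the required closure.

Conversely, let $(\xi_i)$ be a non-increasing sequence in $\rk\C$. We construct closed subgroups $N_i\subsetneq N_i'$ with $\rho(N_i')\ge\xi_i$, and words $w_i\in N_i'\setminus N_i$. Since $\rk\C$ is a limit ordinal, we can choose $k$ and $N_0\in L_k$ with $\rho(N_0)>\xi_0$, and then $N_0'$ and $w_0$. If $\xi_{i+1}=\xi_i$, we keep the same data. If $\xi_{i+1}<\xi_i$, we put $N_{i+1}=N_i'$. As $\rho(N_{i+1})>\xi_{i+1}$, we can again choose $N_{i+1}'$ and $w_{i+1}$.

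The sequence $(N_i)$ is eventually constant, so its union $N$ is closed. We can enumerate $N$ continuously from $(\xi_i)$. Moreover, $w_i\in N$ if and only if the sequence $(\xi_j)$ drops after time $i$. Given the characteristic function of $N$, we find the first $i$ with $w_i\notin N$ and output $\xi_i$.
\end{proof}

The non-strict form of the next inequality is in \cite{R}.

\begin{prop}\label{nonnoeth}
If $\C$ is non-trivial and not equationally noetherian, then $\Res_\C>_W\Lim_\N$.
\end{prop}
\begin{proof}
Fix a chain $N_0\subsetneq N_1\subsetneq\cdots$ in some $L_k$. For $u\in\{0,1\}^\N$, let $|u|\le\infty$ be its number of ones, and let $g(u)=\cl(\bigcup_{n\le|u|}N_n)$. By Lemma \ref{pres}, $g\le_W\Res_\C$. When $|u|$ is finite, it can be read off from $g(u)$. So $g$ can count the changes of value in a convergent sequence of integers, and $\Lim_\N\le_W g$.

If $g\le_W\Lim_\N$, the Cantor space is covered by countably many closed sets on each of which $g$ is continuous: fix the limit of the auxiliary sequence and a time after which it is constant. By Baire's theorem, $g$ is continuous on some cylinder. But $g$ is discontinuous at every finitely supported $u$.
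\end{proof}

\begin{lem}\label{upper}
Let $\mathcal M$ be the set of marked subgroups of groups in $\C$. If $\mathcal M$ is $F_\sigma$, then $\Res_\C\le_W\Lim'$. If $\mathcal M$ is analytic, then $\Res_\C\le_W\widehat{\IF}$ and the set of residually-$\C$ marked groups is analytic.
\end{lem}
\begin{proof}
For $w\in F_k$, the set $\{N\mid w\notin\cl(N)\}$ is the projection, along a compact space, of
\[\{(N,M)\mid N\subseteq M,\ w\notin M,\ F_k/M\in\mathcal M\}.\]
So it is $F_\sigma$, respectively analytic, and membership in it can be decided with one call to $\LPO'$, respectively $\IF$ \cite{Ke}. We do this for all $w$ in parallel. Finally, $N$ is closed if and only if every $w$ satisfies $w\in N$ or $w\notin\cl(N)$.
\end{proof}

\section{Below $\Lim_\N$: ranks up to $\omega^\omega$}

This section proves Theorem \ref{B}.

\subsection{Virtually nilpotent classes}
Suppose that each group $F_k/\cl(\emptyset)$ is virtually nilpotent. Apply Lemma \ref{calc}(3) to the Hirsch length of $F_k/N$, which takes finitely many values on $L_k$. If $N\subseteq M$ lie in the same fibre, then $M/N$ is contained in the largest finite normal subgroup of $F_k/N$. So the fibres have rank at most $\omega$, and $\rk\C\le\omega^2$.

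Suppose that all torsion elements of groups in $\C$ have order dividing $e$. Then $M/N$ has exponent dividing $e$. If $F_k/\cl(\emptyset)$ has a subgroup of index $c$ with a cyclic series of length $l$, it follows that $|M/N|\le ce^l$. So $L_k$ has finite rank, and $\rk\C=\omega$ by Lemma \ref{power}.

If the orders are unbounded, then $L_1$ contains $n\Z$ for infinitely many $n$. Taking intersections gives a strictly decreasing sequence of length $\omega+1$. So $\rk\C=\omega^2$, again by Lemma \ref{power}.

\subsection{The gap}
We use iterated commutators to write equations that vanish on a union of sets. This device comes from the theory of domains in \cite{BMR}. Here it is applied to groups that need not be domains.

\begin{prop}
If $\C$ is equationally noetherian and some $k$-generated residually-$\C$ group $G$ is not virtually nilpotent, then $\rk L_{k+m}\ge\omega^m$ for all $m$.
\end{prop}
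\begin{proof}
Finitely generated virtually nilpotent groups are finitely presented. By Zorn's lemma, $G$ has a quotient $\bar G$ that is not virtually nilpotent, although all its proper quotients are. Then $\bar G$ satisfies the maximal condition on normal subgroups. Among its non-trivial normal subgroups, choose $A$ whose centralizer $C$ is maximal.

The subgroup $C$ has infinite index. Indeed, $C$ is a central extension of the virtually nilpotent group $C/(C\cap A)\le\bar G/A$, so it is virtually nilpotent. We also have:
\begin{equation}\label{comm}
\text{if } 1\ne c\in A \text{ and } y\notin C, \text{ then } 1\ne[c,y^h]\in A\text{ for some }h\in\bar G.
\end{equation}
Otherwise $y$ would centralize the normal closure of $c$, whose centralizer is $C$ by maximality.

Choose $g_0,g_1,\ldots\in G$ whose images lie in distinct cosets of $C$. For $a\in\N^m$, let $\phi_a\colon F_k*\langle x_1,\dots,x_m\rangle\to G$ extend the marking of $G$ by $x_i\mapsto g_{a_i}$. Its kernel is closed. Order $\N^m$ lexicographically, and fix $a$.

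List the words $g_j^{-1}x_i$ with $1\le i\le m$ and $j<a_i$ as $y_1,\dots,y_n$. No $\phi_a(y_l)$ has its image in $C$. By \eqref{comm}, there are $c,h_1,\dots,h_n\in F_k$ such that the left-normed commutator
\[w=[c,y_1^{h_1},\dots,y_n^{h_n}]\]
satisfies $\phi_a(w)\ne1$. If $b<a$, then $b_i<a_i$ for some $i$, so $\phi_b$ kills some $y_l$ and therefore kills $w$. Hence the closed subgroups $\bigcap_{b<a}\ker\phi_b$ form a strictly decreasing sequence of length $\omega^m$.
\end{proof}

\subsection{Linear and metabelian classes}
The next lemma completes the proof of Theorem \ref{B}. Its method is that of \cite{OH,Cor}.

\begin{lem}\label{linear}
If $\C$ consists of metabelian groups, or of subgroups of groups $\mathrm{GL}_d(A)$ with $d$ fixed and $A$ commutative, then each $L_k$ is noetherian of rank $<\omega^\omega$.
\end{lem}
\begin{proof}
In the linear case, work in the coordinate ring of $\mathrm{GL}_d^k$ over $\Z$. Send $N\in L_k$ to the ideal generated by the entries of the matrices $w-1$, for $w\in N$, where $w$ is evaluated at the generic matrices. If $N\subsetneq M$, some representation kills $N$ but not $M$. So this map is strictly increasing, and Lemma \ref{gull} applies.

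In the metabelian case, view $N$ as a normal subgroup of the free metabelian group $\Phi$ of rank $k$. The map $N\mapsto(N\Phi'/\Phi',N\cap\Phi')$ is strictly increasing. Both $\Phi/\Phi'$ and $\Phi'$ are finitely generated $\Z[\Z^k]$-modules, so Lemmas \ref{calc} and \ref{gull} apply.
\end{proof}

\section{Below $\Lim_\N$: ranks beyond $\omega^\omega$}

By Theorem \ref{B}, the class $\{\Z\}$ has rank $\omega$ and the class of abelian groups has rank $\omega^2$. To finish the proof of Theorem \ref{A}, we must realize $\omega^\beta$ for every countable $\beta\ge\omega$. Long chains of central quotients are easy to produce. The difficulty is to control all the other markings and subgroups of these quotients.

\subsection{Sparse central subgroups}
For a ring $A$ of characteristic $2$, not necessarily commutative, let
\[U(A)=\left\{\begin{pmatrix}1&f&h\\0&u&g\\0&0&1\end{pmatrix}\ \middle|\ f,g,h\in A,\ u\in A^\times\right\}.\]
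We identify $(A,+)$ with the central subgroup given by $f=g=0$ and $u=1$. Write $\mathsf a=1+E_{12}$, $\mathsf b=1+E_{23}$ and $\mathsf d(u)=\mathrm{diag}(1,u,1)$. Then
\begin{equation}\label{corner}
[\mathsf a,\ \mathsf d(u)\,\mathsf b\,\mathsf d(u)^{-1}]=u\in A.
\end{equation}
For commutative $A$, these are centre-by-metabelian groups of the kind introduced by Hall \cite{Ha}.

Let $R=\F_2[t_1^{\pm1},t_2^{\pm1},\dots]$, and let $K$ be its field of fractions. The degree of an element of $R$ is the largest total degree of its monomials. An additive subgroup $E\le R$ is \emph{sparse} if it has a basis $e_0,e_1,\dots$ with $\deg e_0>0$ and $\deg e_{i+1}\ge(i+2)\deg e_i$.

\begin{lem}\label{sparse}
Let $E$ be sparse and let $0\ne\Phi\in\F_2[Z_0,\dots,Z_m]$. There is a finite set $E_\Phi\subseteq E$ such that, whenever $y_0,\dots,y_m\in E$ and $\Phi(y_0,\dots,y_m)=0$, some non-empty subsum of the $y_j$ lies in $E_\Phi$.
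\end{lem}
\begin{proof}
Let $D=\deg\Phi$, and let $E_\Phi$ be the span of the $e_i$ with $i<2D$. Suppose that the $y_j$ are linearly independent modulo $E_\Phi$. After a linear change of variables, which preserves $D$, their leading basis vectors have indices $2D\le i_0<\dots<i_m$. The degrees $d_j=\deg y_j$ then satisfy
\[d_{j+1}>2Dd_j\ge D(d_0+\dots+d_j).\]
So distinct monomials of $\Phi$ take values of distinct degrees, and $\Phi(y_0,\dots,y_m)\ne0$.
\end{proof}

Fix a sparse group $E$ and an integer $k$, and put $m=5k$. A homomorphism $\phi\colon F_k\to U(K)$ is a point of $K^m$, with coordinates $f,g,h,u,u^{-1}$ for each generator. For $w\in F_k$, the entries of $\phi(w)$ are polynomials in these coordinates $X=(X_1,\dots,X_m)$ with coefficients in $\F_2$. Let $h_w\in\F_2[X]$ give the corner entry.

Let $Y$ be a set of pairs $(\phi,S)$, where $\phi\colon F_k\to U(K)$ and $S\le E$. Put
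\[\ker Y=\{w\in F_k\mid\phi(w)\in S\text{ for all }(\phi,S)\in Y\}.\]
Let $I=I(Y)\subseteq K[X]$ be the ideal of the points $\phi$ occurring in $Y$, and let $\mathfrak p_1,\dots,\mathfrak p_s$ be its minimal primes. Each of these points lies in some zero set $V(\mathfrak p_j)$, and each $V(\mathfrak p_j)$ contains one of them. Put
\[S_j(Y)=\bigcap\{S\mid(\phi,S)\in Y,\ \phi\in V(\mathfrak p_j)\}.\]
The generic matrices define homomorphisms $F_k\to U(K[X]/\mathfrak p_j)$. Let $B_I$ be the group of words that each of these homomorphisms sends into the central subgroup $K\subseteq K[X]/\mathfrak p_j$. Let $c_j\colon B_I\to K$ be the resulting maps. Note that $B_I$ and the $c_j$ depend only on $I$.

\begin{lem}\label{key}
The group $\ker Y\cap B_I$ has index at most $2^{ms}$ in $\ker Y$, and
\[\ker Y\cap B_I=\{w\in B_I\mid c_j(w)\in S_j(Y)\text{ for all }j\}.\]
\end{lem}
\begin{proof}
If $w\in B_I$ and $\phi\in V(\mathfrak p_j)$, then $\phi(w)=c_j(w)$. This gives the equality.

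Modulo $I$, a word of $\ker Y$ differs from the identity matrix only in its corner. So $w\mapsto h_w$ induces a homomorphism from $\ker Y$ to the $\F_2$-vector space $K[X]/(\mathfrak p_j+K)$. It suffices to show that its image has dimension at most $m$.

Let $w_0,\dots,w_m\in\ker Y$. The $m+1$ polynomials $h_{w_i}\in\F_2[X]$ satisfy a non-zero polynomial relation $\Phi$ over $\F_2$. At the points of $Y$ they take values in $E$. By Lemma \ref{sparse}, the polynomial
\[\prod_{\emptyset\ne J\subseteq\{0,\dots,m\}}\ \prod_{e\in E_\Phi}\Big(\sum_{i\in J}h_{w_i}-e\Big)\]
belongs to $I$. One of its factors therefore belongs to $\mathfrak p_j$, which is the required linear dependence.
\end{proof}

We will repeatedly use the fact that a poset of subgroups, all containing a fixed subgroup with bounded index, has finite rank.

\subsection{Limit exponents}
\begin{prop}
For every countable limit ordinal $\lambda$, there is an equationally noetherian class of centre-by-metabelian groups of rank $\omega^\lambda$.
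\end{prop}
\begin{proof}
Choose $0<\beta_1<\beta_2<\cdots$ with supremum $\lambda$, and put $\gamma_n=\omega^{\beta_n}$. Partition $\N$ into infinite sets $J_1,J_2,\dots$. For $i\in J_n$, let $e_i$ be a positive power of the monomial $t_1t_2^{i}\cdots t_n^{i^{n-1}}$. Choose the powers so that $(e_i)$ is the basis of a sparse group $E$. Let $E_n$ be the span of the $e_i$ with $i\in J_n$.

By Vandermonde's determinant, any $n$ of the monomials spanning $E_n$ are algebraically independent. The same is then true of any $n$ linearly independent elements of $E_n$, because after Gaussian elimination their top-degree parts are distinct monomials $e_i$. Consequently:
\begin{equation}\label{trdeg}
\begin{gathered}
\text{for $n>m$, a subring of $K$ of transcendence degree at most $m$}\\
\text{meets $E_n$ in dimension at most $m$.}
\end{gathered}
\end{equation}

Label $J_n$ bijectively by $\gamma_n$. For $\xi\le\gamma_n$, let $E_{n,\xi}$ be the span of the $e_i$ with $i\in J_n$ of label at least $\xi$. The family $\mathcal S$ of all the $E_{n,\xi}$ is stable under non-empty intersections. Let $\C=\{U(K)/S\mid S\in\mathcal S\}$.

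\emph{Lower bound.} By \eqref{corner}, the group generated by $\mathsf a,\mathsf b,\mathsf d(t_1),\dots,\mathsf d(t_n)$ contains $E_n$. So the preimages of the $E_{n,\xi}$ in $F_{n+2}$ form a strictly decreasing sequence of closed subgroups of length $\gamma_n+1$.

\emph{Upper bound.} For $M\in L_k$, let $Y(M)$ be the set of all pairs $(\phi,S)$ with $S\in\mathcal S$ and $\phi(M)\subseteq S$. Homomorphisms from $F_k$ lift to $U(K)$, so $M=\ker Y(M)$. The map $M\mapsto I(Y(M))$ is increasing. Consider its fibre over an ideal $I$.

Let $A_j$ be the intersection of $K$ with the image of $\F_2[X]$ in $K[X]/\mathfrak p_j$. This ring contains $c_j(B_I)$ and has transcendence degree at most $m$. The non-zero members of $\{S\cap A_j\mid S\in\mathcal S\}$ form pairwise incomparable chains, one for each $n$. By \eqref{trdeg}, this poset has rank at most $\gamma_m+2$.

On the fibre over $I$, the map
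\[M\mapsto\big(S_j(Y(M))\cap A_j\big)_{j\le s}\]
is increasing, with values in a poset of rank $<\gamma_m\omega$. By Lemma \ref{key}, its value determines $M\cap B_I$, so its own fibres have rank at most $ms+1$. Thus the fibre over $I$ has rank at most $\gamma_m\omega$. Lemmas \ref{calc} and \ref{gull} now show that $L_k$ is noetherian and that
\[\rk L_k\le\gamma_m\cdot\omega\cdot\omega^{m+1}=\omega^{\beta_m+m+2}<\omega^\lambda.\qedhere\]
\end{proof}

\subsection{A linear group with a persistent centre}
For successor exponents we cannot afford the factor $\omega^{m+1}$ above. We need a group in which all but boundedly many markings see the same copy of the centre. We will get this from a centre that stays infinite after a bounded number of sufficiently deep relations are imposed.

Let $Q\le\mathrm{SL}_2(\Z)$ be the free group generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. Let $\Lambda=Q\times M_2(\Z)$, where the second factor is the additive group $\Z^4$. For $q\in Q$, put $\hat q=(q,q)\in\Lambda$. Let $G$ be the quotient of $\Lambda*\langle a\rangle*\langle b\rangle$ by the relations saying that each element
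\[z_q=[a,\hat qb\hat q^{-1}],\qquad q\in Q,\]
is central and satisfies $z_q^2=1$. Let $Z=\langle z_q\mid q\in Q\rangle$ and $P=G/Z$.

By \eqref{corner}, every homomorphism $\theta\colon\Lambda\to A^\times$ gives a homomorphism $G\to U(A)$ with $a\mapsto\mathsf a$, $b\mapsto\mathsf b$ and $\lambda\mapsto\mathsf d(\theta(\lambda))$. It sends $z_q$ to $\theta(\hat q)$. We use two such maps.
\begin{itemize}
\item The map $\psi\colon G\to U(R)$ comes from $\theta(q,n)=t_1^{n_{11}}t_2^{n_{12}}t_3^{n_{21}}t_4^{n_{22}}$. It sends the $z_q$ to distinct monomials, so it is injective on $Z$. We use it to identify $Z$ with a subgroup of $R$.
\item The map $\pi\colon G\to U(\F_2[Q])$ comes from $\theta(q,n)=q$. It maps $Z$ onto $\F_2[Q]$.
\end{itemize}

The group $P$ is a graph-wreath product in the sense of \cite{KM}, over an infinite graph. We prove that it is linear by the classical method of transcendental parameters; compare \cite{BN} for finite graph products. The point is that the graph is defined by a polynomial equation.

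\begin{lem}\label{Plinear}
The group $P$ is linear over $\mathbb Q[x,y]$.
\end{lem}
\begin{proof}
Let $\mathcal V$ be the set of symbols $a_\lambda,b_\lambda$ with $\lambda\in\Lambda$. They stand for $\lambda a\lambda^{-1}$ and $\lambda b\lambda^{-1}$, and $\Lambda$ acts on them by translation. Using the Euclidean norm on matrices and writing $\lambda^{-1}\mu=(q,n)$, define
\begin{align*}
\kappa(a_\lambda,a_\mu)=\kappa(b_\lambda,b_\mu)&=\|q-1\|^2+\|n\|^2,\\
\kappa(a_\lambda,b_\mu)=\kappa(b_\mu,a_\lambda)&=\|q-n\|^2.
\end{align*}
The function $\kappa$ is $\Lambda$-invariant. It vanishes exactly on the pairs $(v,v)$ and on the pairs $\{a_\lambda,b_{\lambda\hat q}\}$. All these pairs commute in $P$.

On each of the two copies of $\Lambda$ in $\mathcal V$, the function $\kappa(\cdot,v)$ is a polynomial of degree at most $2$ in the eight coordinates. So these functions span a finite-dimensional $\mathbb Q$-vector space $W$, on which $\Lambda$ acts. Define $\varepsilon_v\in\mathrm{End}(W)$ by $\varepsilon_v(f)=f(v)\,\kappa(\cdot,v)$. Then $\lambda\varepsilon_v\lambda^{-1}=\varepsilon_{\lambda v}$, and
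\[\varepsilon_{v_1}\cdots\varepsilon_{v_r}(f)=f(v_r)\,\kappa(v_1,v_2)\cdots\kappa(v_{r-1},v_r)\,\kappa(\cdot,v_1).\]
This product of operators is non-zero exactly when all the $\kappa(v_i,v_{i+1})$ are non-zero. In that case we call $(v_1,\dots,v_r)$ a \emph{path}.

It follows that $a_\lambda\mapsto1+x\varepsilon_{a_\lambda}$ and $b_\lambda\mapsto1+y\varepsilon_{b_\lambda}$, together with the action of $\Lambda$, define a representation of $P$ on $W\otimes\mathbb Q[x,y]$. Since $\Lambda$ is linear over $\mathbb Q$, it suffices to show that this representation is faithful on $\ker(P\to\Lambda)$.

Write a non-trivial element of that kernel as $v_1^{n_1}\cdots v_l^{n_l}$, with $v_i\in\mathcal V$ and $l$ minimal. By minimality, between two occurrences of a symbol $v$ there is a symbol $v'$ with $\kappa(v,v')\ne0$. The image of our element is the product of the factors $1+n_ix\varepsilon_{v_i}$ or $1+n_iy\varepsilon_{v_i}$. When this product is expanded, the non-zero terms correspond to the subsequences that are paths.

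We claim that there is a unique longest path containing all the $a$-symbols. These symbols cut the word into blocks of $b$-symbols, and the choices in different blocks are independent. Every interval in a block is a path. Consider a block between two $a$-symbols $v$ and $v'$. If some path from $v$ to $v'$ uses a symbol of the block, then the unique longest one uses the whole interval from the first symbol $w$ with $\kappa(v,w)\ne0$ to the last symbol $w'$ with $\kappa(w',v')\ne0$. If no such path exists, then $v\ne v'$ by minimality, and $(v,v')$ is the only choice. The first and last blocks are treated in the same way, omitting the condition at any missing end. This proves the claim.

This path is the only contribution to the coefficient of some non-constant monomial $x^py^r$. So the image of our element is not the identity.
\end{proof}

\begin{lem}\label{GS}
For every $k$, there is a normal subgroup $G_k$ of finite index in $G$ such that the normal closure of any $k$ elements of $G_k$ meets $Z$ in a subgroup of infinite index in $Z$.
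\end{lem}
\begin{proof}
We use the Golod--Shafarevich theorem in Vinberg's filtered form \cite[Section 2.3]{Er}: the algebra of non-commutative power series in two variables, modulo the closed ideal generated by $r$ series of order at least $D$, is infinite-dimensional if $1-2\tau+r\tau^D<0$ for some $\tau\in(0,1)$.

Choose $D$ with $4k(3/4)^D<1/2$. Let $\mathfrak a$ be the augmentation ideal of $\F_2[Q]$, and let $G_k$ be the kernel of the map from $G$ to the finite group $U(\F_2[Q]/\mathfrak a^D)$ induced by $\pi$.

Given $g_1,\dots,g_k\in G_k$, the matrices $\pi(g_i)-1$ have at most $4k$ non-zero entries in total, all in $\mathfrak a^D$. Let $\mathfrak b$ be the two-sided ideal they generate. The $\mathfrak a$-adic completion of $\F_2[Q]$ is the above power series algebra, so $\F_2[Q]/\mathfrak b$ is infinite. The map $G\to U(\F_2[Q]/\mathfrak b)$ kills every $g_i$ and sends $Z$ onto $\F_2[Q]/\mathfrak b$.
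\end{proof}

\begin{lem}\label{chooseE}
There is a sparse subgroup $E\le Z$ that has finite intersection with the normal closure of any $k$ elements of $G_k$, for every $k$.
\end{lem}
\begin{proof}
Enumerate the intersections of $Z$ with these normal closures as $Z_0,Z_1,\dots$. Each has infinite index in $Z$. For every $d$, the elements of degree at most $d$ also form a subgroup of infinite index, since the monomials $z_q$ have unbounded degree.

A group is not a union of finitely many subgroups of infinite index \cite{Ne}. So we can choose $e_i\in Z$ inductively, of degree large enough for sparseness, and outside $Z_j+\langle e_0,\dots,e_{i-1}\rangle$ for all $j\le i$. The span $E$ of the $e_i$ satisfies $E\cap Z_j\subseteq\langle e_0,\dots,e_{j-1}\rangle$.
\end{proof}

\subsection{Successor exponents}
\begin{prop}
For $\omega\le\beta<\omega_1$, there is an equationally noetherian class of central quotients of $G$ of rank $\omega^{\beta+1}$.
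\end{prop}
\begin{proof}
Put $\gamma=\omega^\beta$, so that $\gamma\ge\omega^\omega$ and $\omega\cdot\gamma=\gamma$. Take $E$ from Lemma \ref{chooseE} and label its basis bijectively by $\gamma$. Let $\mathcal S$ be the chain of the subgroups spanned by the basis vectors of label at least $\xi$, for $\xi\le\gamma$. It is stable under intersections and has rank $\gamma+1$. Let $\C=\{G/S\mid S\in\mathcal S\}$.

Since $G$ is finitely generated, some $L_k$ contains a strictly decreasing sequence of length $\gamma+1$. By Lemma \ref{power}, it is enough to show that every $L_k$ is noetherian of rank $<\gamma\omega$.

Partition $\mathrm{Hom}(F_k,G)$ into finitely many classes according to the induced map to $G/G_k$. For a class $\Omega$ and a set $Y\subseteq\Omega\times\mathcal S$, define $\ker Y$ as before. Let $L(\Omega)$ be the poset of these subgroups. For $M\le F_k$, put
\[Y_\Omega(M)=\{(\phi,S)\in\Omega\times\mathcal S\mid\phi(M)\subseteq S\}.\]
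Every $M\in L_k$ is the intersection of the groups $\ker Y_\Omega(M)$. This gives a strictly increasing map $L_k\to\prod_\Omega L(\Omega)$. So it suffices to prove that each $L(\Omega)$ is noetherian of rank at most $\gamma\cdot2$.

For $M\in L(\Omega)$, write $Y=Y_\Omega(M)$ and $\psi Y=\{(\psi\phi,S)\mid(\phi,S)\in Y\}$. We attach three invariants to $M$:
\begin{itemize}
\item the intersection $J\in L_k(\{P\})$ of the kernels of the maps $F_k\to P$ induced by the homomorphisms in $Y$;
\item the ideal $I=I(\psi Y)$;
\item the intersection $S_*\in\mathcal S$ of the subgroups $S$ occurring in $Y$ (with $S_*=E$ if $Y$ is empty).
\end{itemize}
Since $\psi$ is injective on $Z$, we have $M=J\cap\ker\psi Y$. The map $M\mapsto(J,I,S_*)$ is increasing. By Lemmas \ref{gull}, \ref{linear} and \ref{Plinear}, the first two invariants range over posets of rank $<\omega^\omega\le\gamma$. So the target has rank at most $\gamma\cdot2$. If the fibres have finite rank, Lemma \ref{calc}(3) gives $\rk L(\Omega)\le\omega\cdot\gamma\cdot2=\gamma\cdot2$, as required.

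Fix a fibre. If $I=K[X]$, it consists of $F_k$ alone, so assume that $I$ is proper. Choose one member $M_0$ of the fibre, and homomorphisms $\phi_1,\dots,\phi_s$ occurring in $Y_\Omega(M_0)$ with $\psi\phi_j\in V(\mathfrak p_j)$. For $w\in J\cap B_I$, we have $\phi_j(w)\in Z$, and hence $\phi_j(w)=c_j(w)$.

Let $D_j$ be the normal closure in $G$ of the $k$ elements $\phi_1(x)^{-1}\phi_j(x)$, where $x$ runs over the basis of $F_k$. These elements belong to $G_k$, so $E\cap D_j$ is finite. As $\phi_1$ and $\phi_j$ agree modulo $D_j$, we get
\[c_j(w)-c_1(w)\in D_j\qquad\text{for all }w\in J\cap B_I.\]

Now let $M$ be any member of the fibre. By Lemma \ref{key}, the group $M\cap B_I$ has index at most $2^{ms}$ in $M$, and it consists of the words $w\in J\cap B_I$ with $c_j(w)\in S_j(\psi Y)$ for all $j$. So $w\mapsto(c_j(w)-c_1(w))_j$ maps $M\cap B_I$ into the finite group $\prod_j(E\cap D_j)$. Since $\bigcap_jS_j(\psi Y)=S_*$, the kernel of this map is
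\[\{w\in J\cap B_I\mid c_1(w)=\dots=c_s(w)\in S_*\}.\]
This subgroup does not depend on $M$, and its index in $M$ is at most $2^{ms}\prod_j|E\cap D_j|$. The fibre therefore has finite rank.
\end{proof}

Theorem \ref{A} now follows from Theorem \ref{noeth}, Proposition \ref{nonnoeth}, Lemma \ref{power}, Theorem \ref{B} and the two propositions of this section.

\section{Between $\Lim_\N$ and $\Lim'$}

Put $t=t_1$ and $U_1=U(\F_2[t^{\pm1}])=\langle\mathsf a,\mathsf b,\mathsf d(t)\rangle$. For $n\le\infty$, let $E^n$ be the span of the elements $t^{(i+1)!}$ with $i<n$. The group $E=E^\infty$ is sparse. Define three classes:
\begin{itemize}
\item $\C_0=\{U_1/E^n\mid n<\infty\}$;
\item $\mathcal Q$, the quasivariety generated by $\C_0$;
\item $\C_1$, the union of $\C_0$ with the class of torsion-free groups.
\end{itemize}

\begin{lem}\label{countable}
There are only countably many marked groups in $\mathcal Q$.
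\end{lem}
\begin{proof}
Let $F_k/M\in\mathcal Q$, and write $M$ as an increasing union of finite sets $\Sigma_i$. Since $F_k/M$ satisfies the quasi-identities of $\C_0$, we have $M=\bigcup_i\cl_{\C_0}(\Sigma_i)$. Moreover $\cl_{\C_0}(\Sigma_i)=\ker Y_i$, where $Y_i$ is the set of pairs $(\phi,E^n)$ with $n<\infty$, $\phi\colon F_k\to U_1$ and $\phi(\Sigma_i)\subseteq E^n$.

The ideals $I(Y_i)$ increase, so they are eventually equal to some $I$. From then on, each $S_j(Y_i)$ increases with $i$, and the union is some $E^{n_j}$ with $n_j\le\infty$. By Lemma \ref{key}, the group $M\cap B_I$ is determined by $I$ and the $n_j$, and it has finite index in $M$. So $M$ is determined by these data and finitely many words. As $K$ is countable, there are countably many possibilities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The class $\mathcal Q$ is non-trivial by Lemma \ref{countable}. It is not equationally noetherian, because the $E^n$ increase strictly. So $\Lim_\N<_W\Res_{\mathcal Q}$ by Proposition \ref{nonnoeth}. Since $\mathcal Q$ is a quasivariety, $\Res_{\mathcal Q}\le_W\Lim$ by \cite{R}.

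Suppose that $\Lim\le_W\Res_{\mathcal Q}$. Choose an oracle $o$ that computes the two maps of the reduction and the word problem of each marked group in $\mathcal Q$. Applying the reduction to an $o$-computable instance whose limit is the Turing jump $o'$, we find that $o$ computes $o'$. This is impossible.

We turn to $\C_1$. Let $z$ be the central element $t^0$ of $U_1$. It has order $2$ and does not belong to $E$. In a finite quotient of $U_1$, the element $\mathsf d(t)$ has some finite order $p$. By \eqref{corner}, $z$ and $t^{p!}$ then have the same image. So $z$ dies in every finite quotient of $U_1/E$. On the other hand, each group of $\C_0$ is residually finite, being a quotient of a finitely generated linear group by a finite normal subgroup.

Hence $z$ dies in $\Res_{\C_1}(U_1/E^n)$ if and only if $n=\infty$. In particular $\C_1$ is non-trivial. From a binary sequence $u$ we can enumerate the relations of $U_1/E^{|u|}$, so Lemma \ref{pres} gives $\LPO'\le_W\Res_{\C_1}$. Thus $\Res_{\C_1}\not\le_W\Lim$.

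Next, following \cite{R}, consider for $A\subseteq\N$ the group
\[\langle a,b,c,d\mid a^{-i}ba^i=c^{-i}dc^i,\ i\in A\rangle.\]
It is an amalgam of two free groups, so it is torsion-free, and the $i$-th relation holds in it only for $i\in A$. Lemma \ref{pres} therefore gives $\Lim\le_W\Res_{\C_1}$.

The marked subgroups of groups in $\C_1$ form the union of a countable set and a closed set. So $\Res_{\C_1}\le_W\Lim'$ by Lemma \ref{upper}.

Finally, suppose that $\Lim'\le_W\Res_{\C_1}$, and choose $o$ as above for this reduction. If $N$ is $o$-computable, then $\cl_{\C_1}(N)$ is the intersection of $\cl_{\C_0}(N)$ with the torsion-free closure of $N$. The first set is $o$-computable. The second is $o$-enumerable, since it is obtained by repeatedly taking roots and normal closures. So $o'$ computes $\cl_{\C_1}(N)$. An $o$-computable instance of $\Lim'$ with solution $o''$ then shows that $o'$ computes $o''$, which is impossible.
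\end{proof}

\section{At and above $\Lim'$}

Both solvable groups and torsion groups are closed under taking subgroups. In the space of marked groups the former are an $F_\sigma$ set and the latter a $G_\delta$ set. So Lemma \ref{upper} gives all the upper bounds in Theorem \ref{D}. We prove the lower bounds with countable groups, and transfer them by a variant of the Neumann--Neumann embedding \cite{NN}.

\subsection{An embedding lemma}
Let $\Delta$ be either $\Z$ or an infinite finitely generated $3$-group \cite{Go}. In both cases, squaring is injective on $\Delta$.

\begin{lem}\label{embed}
To each group $H$ generated by a sequence $(s_i)$ of elements of order $2$, one can associate a marked subgroup $\Gamma(H)$ of $H^\Delta\rtimes\Delta$ with the following properties.
\begin{enumerate}
\item The word problem of $\Gamma(H)$ depends continuously on that of $(H,(s_i))$.
\item $\Gamma(H)$ contains the derived subgroup $H'$, placed at the coordinate $1\in\Delta$. Each $[s_i,s_j]$ is represented by a word that does not depend on $H$.
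\item For a homomorphism $H\to\bar H$, the image of $\Gamma(H)$ in $\bar H^\Delta\rtimes\Delta$ is solvable if $\bar H$ and $\Delta$ are solvable, and torsion if $\bar H$ and $\Delta$ are torsion.
\end{enumerate}
\end{lem}
\begin{proof}
Choose distinct elements $q_i\in\Delta$ such that the $q_i^{-1}q_j$ with $i\ne j$ are pairwise distinct. This can be done inductively, because each condition excludes finitely many values of the next element $q$. For the condition $q_i^{-1}q\ne q^{-1}q_j$, note that equality implies $(q_i^{-1}q)^2=q_i^{-1}q_j$.

Define $f\in H^\Delta$ by $f(q_i)=s_i$ and $f=1$ elsewhere. Let $\Gamma(H)=\langle f,\Delta\rangle$, where $(q\cdot f)(x)=f(xq)$. The supports of two distinct translates of $f$ share at most one point.

A word that is trivial in $\Delta$ represents a product of translates of $f$. Outside a finite set independent of $H$, at most one of the distinct translates involved is non-trivial at any given point. So the word is trivial if and only if each translate occurs an even number of times and finitely many specified words in the $s_i$ are trivial. This proves (1).

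The same description shows that such a product takes values of order at most $2$ outside a finite set. This gives the torsion case of (3), and the solvable case is clear.

Finally, $[q_i\cdot f,q_j\cdot f]$ is supported at $1$, where its value is $[s_i,s_j]$. Conjugation by $q_l\cdot f$ conjugates this value by $s_l$. This proves (2).
\end{proof}

\subsection{Residually solvable image}
Let $P_m$ be the group of upper unitriangular matrices of size $2^{m+1}+1$ over $\F_2$. It is generated by involutions. Its corner element $z_m$ is central and lies in the derived subgroup $P_m^{(m+1)}$. Given an instance $(u_{n,m})$ of $\widehat{\LPO'}$, put
\[H_n=\Big(\bigoplus_mP_m\Big)\Big/\langle z_0z_m\mid u_{n,m}=1\rangle,\qquad H=\bigoplus_nH_n.\]
The word problem of $H$ depends continuously on $(u_{n,m})$. Let $w_n$ be the image of $z_0$ in $H_n$. It is a commutator of two generators. Take $\Delta=\Z$.

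If $u_{n,m}=1$ for infinitely many $m$, then $w_n$ belongs to every term of the derived series of $H'$. So it dies in every solvable quotient of $\Gamma(H)$. Otherwise, killing $P_m$ for all large $m$ gives a finite $2$-group quotient of $H_n$ in which $w_n$ survives. By Lemma \ref{embed}(3), $w_n$ then survives in a solvable quotient of $\Gamma(H)$. Hence $\widehat{\LPO'}\le_W\Res_{\mathrm{Solvable}}$.

\subsection{Residually torsion image}
Let $T$ be a tree on the positive integers. Call a non-empty sequence $\sigma$ of $n$ positive integers \emph{blocked} if no node $\tau\in T$ of length $n$ satisfies $\tau(i)\le\sigma(i)$ for all $i<n$. This condition depends on finitely many nodes of $T$.

Let $L=\mathbb Q(t_0,t_1,\dots)$, with the involution $z\mapsto\bar z$ that inverts each $t_i$. Put
\[\Phi_\sigma=\sum_{i<n}\big(2-t_i^{2\sigma(i)}-t_i^{-2\sigma(i)}\big),\qquad
c_\sigma=\begin{cases}1/\Phi_\sigma&\text{if $\sigma$ is blocked},\\0&\text{otherwise.}\end{cases}\]
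Let $H_T$ be the group of permutations of $L$ generated by the involutions
\[z\mapsto\bar z,\qquad z\mapsto t_i\bar z,\qquad z\mapsto-z,\qquad z\mapsto1-z,\qquad z\mapsto c_\sigma-z.\]
Its word problem depends continuously on $T$. The commutators of generators include the multiplication $m_i$ by $t_i^2$, the translation by $2c_\sigma$, and the translation $w_T$ by $2$.

\begin{lem}\label{tree}
If $T$ is well-founded, then $w_T$ dies in every torsion quotient of $H_T'$. If $T$ has an infinite branch, then $H_T$ is residually torsion.
\end{lem}
\begin{proof}
Suppose that $T$ is well-founded, and let $p(i)$ be the order of $m_i$ in a torsion quotient of $H_T'$. By K\"onig's lemma, only finitely many nodes of $T$ are bounded pointwise by $p$. So some initial segment $\sigma$ of $p$ is blocked. The translations by $2c_\sigma t_i^{\pm2\sigma(i)}$ are the conjugates of the translation by $2c_\sigma$ under $m_i^{\pm\sigma(i)}$, so they all have the same image. Hence the translation by $2c_\sigma\Phi_\sigma=2$ has trivial image.

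Now let $b$ be a branch of $T$. For each $i$, choose a complex root of unity $\zeta_i$ of order greater than $2b(i)$. If $\sigma$ is blocked, then $\sigma(i)<b(i)$ for some $i$, and so
\[\Phi_\sigma(\zeta)=\sum_i\big|1-\zeta_i^{2\sigma(i)}\big|^2>0.\]
Thus $t_i\mapsto\zeta_i$ defines a homomorphism $\Z[t_i^{\pm1},c_\sigma]\to\overline{\mathbb Q}$ that carries the involution to complex conjugation. It induces a homomorphism from $H_T$ to the group $\mathcal I$ of maps $z\mapsto\eta z+c$ and $z\mapsto\eta\bar z+c$, where $\eta$ is a root of unity and $c\in\overline{\mathbb Q}$.

Each $\zeta_i$ ranges over an infinite set, so a non-zero Laurent polynomial does not vanish at all the allowed points $\zeta$. These homomorphisms therefore separate the elements of $H_T$.

It remains to see that $\mathcal I$ is residually torsion. Let $\mathcal O$ be the ring of algebraic integers. The translations by $n\mathcal O$, for $n\ge1$, form normal subgroups of $\mathcal I$ with torsion quotients, and the intersection of these subgroups is trivial.
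\end{proof}

Take $\Delta$ to be a torsion group. By Lemmas \ref{embed} and \ref{tree}, the continuous map $T\mapsto\Gamma(H_T)$ produces a residually torsion group exactly when $T$ has an infinite branch. So the set of residually torsion marked groups is $\boldsymbol\Sigma^1_1$-complete.

Given a sequence of trees $(T_n)$, the same lemmas show that $w_{T_n}$ survives in $\Res_{\mathrm{Torsion}}\big(\Gamma(\bigoplus_nH_{T_n})\big)$ exactly when $T_n$ has an infinite branch. Hence $\widehat{\IF}\le_W\Res_{\mathrm{Torsion}}$. This completes the proof of Theorem \ref{D}.

\subsection{Remaining problems}
Hyperbolic groups are equationally noetherian \cite{RW}. So a non-elementary hyperbolic group $H$ satisfies $\Res_{\{H\}}\equiv_W\Lim_{\searrow\omega^\beta}$ for some $\beta\ge\omega$.

\begin{problem}
Is $\beta=\omega$ also when $H$ is not linear? Compare the question in \cite{FS} on the Krull dimension of limit groups over $H$.
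\end{problem}

\begin{problem}
Describe all the degrees of the maps $\Res_\C$ between $\Lim_\N$ and $\Lim$.
\end{problem}

\begin{thebibliography}{BMR}
\bibitem[BGP]{BGP} V. Brattka, G. Gherardi and A. Pauly, \emph{Weihrauch complexity in computable analysis}, in Handbook of Computability and Complexity in Analysis, Springer, 2021.
\bibitem[BK]{BK} M. G. Benli and B. Kaya, \emph{Descriptive complexity of subsets of the space of finitely generated groups}, arXiv:1909.11163.
\bibitem[BMR]{BMR} G. Baumslag, A. Myasnikov and V. Remeslennikov, \emph{Algebraic geometry over groups I}, J. Algebra 219 (1999).
\bibitem[BN]{BN} F. Berlai and J. de la Nuez Gonz\'alez, \emph{Linearity of graph products}, arXiv:1906.11958.
\bibitem[Cor]{Cor} Y. Cornulier, \emph{On the Cantor--Bendixson rank of metabelian groups}, arXiv:0904.4230.
\bibitem[Er]{Er} M. Ershov, \emph{Golod--Shafarevich groups: a survey}, arXiv:1206.0490.
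\bibitem[FS]{FS} K. Fujiwara and Z. Sela, \emph{The rates of growth in a hyperbolic group}, arXiv:2002.10278.
\bibitem[GH]{GH} D. Groves and M. Hull, \emph{Homomorphisms to acylindrically hyperbolic groups I}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem[Go]{Go} E. S. Golod, \emph{On nil-algebras and finitely approximable $p$-groups}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964).
\bibitem[Gu]{Gu} T. H. Gulliksen, \emph{A theory of length for Noetherian modules}, J. Pure Appl. Algebra 3 (1973).
\bibitem[Ha]{Ha} P. Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. 4 (1954).
\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem[KM]{KM} P. H. Kropholler and A. Martino, \emph{Graph-wreath products and finiteness conditions}, arXiv:1407.0302.
\bibitem[Ne]{Ne} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954).
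\bibitem[NN]{NN} B. H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. 34 (1959).
\bibitem[OH]{OH} A. Ould Houcine, \emph{Note on the Cantor--Bendixson rank of limit groups}, arXiv:0804.2841.
\bibitem[R]{R} E. Rauzy, \emph{Residual properties of finitely generated groups in the Weihrauch lattice}, arXiv:2605.30138.
\bibitem[RW]{RW} C. Reinfeldt and R. Weidmann, \emph{Makanin--Razborov diagrams for hyperbolic groups}, Ann. Math. Blaise Pascal 26 (2019).
\end{thebibliography}
\end{document}
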